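\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\epsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Rips}{Rips}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}

\begin{document}

\title[Discrete systolic inequalities]{Discrete systolic inequalities and the number of vertices in a ball}
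\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of S.~Avvakumov and R.~Karasev shows that an $n$-essential simplicial complex with edge-systole $\ell$ has at least about $(\ell/n)^n$ vertices, up to a factor exponential in $n$. We replace $n$ by $\sqrt n$ in the denominator, and we do so locally: for every $r\le \ell$, some ball of radius $r$ contains more than $(r/C\sqrt n)^n$ vertices, where $C$ is an absolute constant. This follows from a theorem about concentrated probability measures on a finite metric space, in which the order $\sqrt n$ is optimal. As an application, we improve the Kierstead--Szemer\'edi--Trotter bound on short odd cycles for graphs whose chromatic number is large for topological reasons.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A space that is topologically complicated and has no short essential loops must be large. The basic result of this kind is M.~Gromov's systolic inequality \cite{Gro83}, which we quote with the constant obtained by A.~Nabutovsky \cite{Nab22}.

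\begin{theorem}\label{gromov}
Let $M$ be a closed essential Riemannian $n$-manifold, and let $\sys(M)$ be the length of its shortest non-contractible loop. Then $\sys(M)\le n\Vol(M)^{1/n}$.
\end{theorem}

The growth of the best constant with $n$ is a long-standing question. Round projective spaces show that it is at least of order $\sqrt n$. Our subject is the same question for simplicial complexes, where one counts edges in place of length and vertices in place of volume.

Let $K$ be a finite connected simplicial complex, and let $\varphi\colon\pi_1(K)\to\Gamma$ be a homomorphism. We call $(K,\varphi)$ \textit{$n$-essential} if the corresponding map $K\to B\Gamma$ is not homotopic to a map that factors through a CW complex of dimension less than $n$. Its \textit{systole} is the least number of edges in a closed edge path on which $\varphi$ is non-trivial. When $\varphi$ is the identity, we omit it from the notation. For example, every triangulation of the $n$-torus or of $\R\mathrm{P}^n$ is $n$-essential. The following is a consequence of the main result of \cite{AK}.

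\begin{theorem}[Avvakumov--Karasev]\label{AKthm}
An $n$-essential complex with systole $\ell$ has at least $\lfloor \ell/2\rfloor^n/n!$ vertices.
\end{theorem}

Both theorems are proved by a slicing method that was developed by L.~Guth \cite{Guth10} and P.~Papasoglu \cite{Pap20}. One cuts the space into pieces of small diameter along a nearly minimal separator, cuts the separator in the same way, and repeats. Essentiality guarantees that something is left after $n$ cuts. Minimality and the coarea inequality bound the size of a ball in one separator from below by the integral, over the radius, of the size of a ball in the next one. After $n$ integrations one obtains $r^n/n!$. The factorial is the source of the linear dependence on $n$ in both theorems.

Our main result improves this dependence to $\sqrt n$. Like Guth's refinement of Gromov's inequality \cite{Guth17}, it finds the required vertices inside a single ball, at every radius up to the systole. Balls are closed and are taken in the path metric of the $1$-skeleton.

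\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $n\ge 1$ and $(K,\varphi)$ is $n$-essential with systole $\ell$, then for each $0<r\le \ell$ some ball of radius $r$ in $K$ contains more than
$$\left(\frac{r}{C\sqrt n}\right)^n$$
vertices. In particular, $K$ has more than $(\ell/C\sqrt n)^n$ vertices.
\end{theorem}

For instance, a systole of $2C\sqrt n$ already forces $2^n$ vertices, whereas Theorem \ref{AKthm} requires a systole of order $n$ for this conclusion. No assumption is made on the dimension of $K$ or on the degrees of its vertices.

We will prove a more general statement, in which simplices are replaced by concentrated measures. Let $(V,d)$ be a finite metric space, and let $\Delta$ be the simplex of probability measures $\mu=(\mu_v)_{v\in V}$. Put
$$Q(\mu)=\max\{\Var_\mu f : f\colon V\to\R \text{ is $1$-Lipschitz}\},
\qquad
P(\mu)=\sum_{u,v\in V}d(u,v)\mu_u\mu_v .$$
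Thus $Q$ is the spread constant of \cite{ABS}, and $P$ is the mean distance between two independent samples. Define
$$\CC_n=\{\mu\in\Delta : Q(\mu)\le 1,\ P(\mu)\le\sqrt n\},
\qquad
\PP_R=\{\mu\in\Delta : P(\mu)\le R/2\}.$$
The set $\CC_n$ contains every measure whose support has diameter at most $1$. It also contains measures that are spread over a distance of order $\sqrt n$, in the way that a standard Gaussian measure is spread in $\R^n$.

\begin{theorem}\label{measures}
Let $C_0=6e^{24}$, let $n\ge1$, and let $R>0$. Suppose that every ball of radius $R$ in $V$ contains at most $(R/C_0\sqrt n)^n$ points. Then $\CC_n\subset\PP_R$, and this inclusion is homotopic to a map that factors through a CW complex of dimension less than $n$.
\end{theorem}

We have made no effort to reduce $C_0$. Apart from its value, Theorem \ref{measures} is optimal: it becomes false for every $n$ if $C_0$ is replaced by $1/4e$ (Proposition \ref{sharp}). We do not know whether $\sqrt n$ is also optimal in Theorem \ref{main}. The standard triangulation of the $n$-torus has systole $\ell$ and $\ell^n$ vertices, so for complexes the correct factor lies between a constant and $C\sqrt n$.

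Theorem \ref{measures} also applies to graph colouring. By a theorem of H.~Kierstead, E.~Szemer\'edi, and W.~Trotter \cite{KST}, a graph with $N$ vertices and chromatic number at least $n+2$ has an odd cycle of length at most $4nN^{1/n}+1$. The standard examples with large chromatic number and no short odd cycles, such as generalized Mycielski graphs and Borsuk graphs, are certified by L.~Lov\'asz's topological bound $\chi(G)\ge\ind\BB(G)+2$ (see \cite{Lov78,Mat03} and Section \ref{apps}). For such graphs we gain a factor of order $\sqrt n$.

\begin{corollary}\label{odd}
There is an absolute constant $C$ such that every connected graph $G$ with $N$ vertices and $\ind\BB(G)\ge n\ge1$ has an odd cycle of length less than $C\sqrt n\,N^{1/n}$.
\end{corollary}

The proof of Theorem \ref{measures} uses no slicing. We apply Morse theory on $\Delta$ to a function of the form
$$(\text{negative entropy})+\beta Q+\gamma P .$$
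The idea of bounding the dimensions of Morse cells by a trace estimate for the Hessian is taken from F.~Frick, K.~Hosseini, E.~Myzelev, A.~Narnapatti, and A.~Vasileuski \cite{FHMNV}. They used it to show that a triangulation of $\R\mathrm{P}^n$ has $\exp(\Omega(\sqrt n))$ vertices, a bound that does not involve the systole. Spaces of measures of small mean distance have been studied as models for Rips complexes in \cite{AMMW}.

Two observations allow us to reach the exponent $n$. First, $Q$ is a maximum of variances, and taking a maximum can only increase a Hessian. The negative part of the Hessian of $\beta Q$ therefore has trace at most $2\beta Q$, just as it would for the variance in a Hilbert space. Second, $2\beta Q$ is also the rate at which this term changes when we vary the length scale $\beta^{-1/2}$. Together, they show that a critical point of index at least $n$ must gain entropy at the $n$-dimensional rate as the scale grows. This is in the spirit of the monotonicity formulas for geometric flows. The term $\gamma P$ keeps the measures localized, and a modification of the entropy at very small masses ensures that only the vertices of one ball are counted.

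Section \ref{prelim} fixes notation and proves a one-parameter version of the basic theorem of Morse theory. Section \ref{proofsec} contains the proof of Theorem \ref{measures}. In Section \ref{apps} we deduce Theorem \ref{main} and Corollary \ref{odd}, and in Section \ref{opt} we show that Theorem \ref{measures} is optimal.

\section{Notation and preliminaries}\label{prelim}

Throughout, $(V,d)$ is a finite metric space. We write $\Delta^\circ$ for the set of $\mu\in\Delta$ with all $\mu_v>0$. Its tangent vectors are the functions $\xi\colon V\to\R$ with $\sum_v\xi_v=0$. For $f\colon V\to\R$ we write $\mu(f)=\sum_v f(v)\mu_v$, and we set
$$d_\mu(v)=\sum_{u\in V}d(u,v)\mu_u .$$
Then $P(\mu)=\mu(d_\mu)$. The triangle inequality gives
\begin{equation}\label{triangle}
d(u,v)\le d_\mu(u)+d_\mu(v)
\qquad\text{and}\qquad
|f(v)-\mu(f)|\le d_\mu(v)
\end{equation}
for all $u,v\in V$ and all $1$-Lipschitz $f$.

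\begin{definition}
A continuous map is \textit{$n$-compressible} if it is homotopic to a map that factors through a CW complex of dimension less than $n$.
\end{definition}

This property is preserved by composition with continuous maps on either side. An $n$-compressible map induces the zero map on $n$-dimensional homology.

We realize the Rips complex at scale $r$ as the subcomplex
$$\Rips_r(V)=\{\mu\in\Delta:\diam\supp\mu\le r\}$$
of $\Delta$. A measure in $\Rips_1(V)$ has $Q\le1/4$ and $P\le1$, so $\Rips_1(V)\subset\CC_n$. In the other direction, a measure of small mean distance can be cut down to one of small support.

\begin{lemma}\label{cut}
For $R\ge2$ there is a continuous map $\PP_R\to\Rips_{2R}(V)$ whose restriction to $\Rips_1(V)$ is homotopic to the inclusion.
\end{lemma}

\begin{proof}
Send $\mu$ to the probability measure $\hat\mu$ with $\hat\mu_v$ proportional to $(R-d_\mu(v))_+\,\mu_v$. These numbers have sum at least $R-P(\mu)\ge R/2$, so $\hat\mu$ is well defined and continuous in $\mu$. By \eqref{triangle}, its support has diameter at most $2R$. As $\supp\hat\mu\subset\supp\mu$, the straight-line homotopy from $\mu$ to $\hat\mu$ preserves $\Rips_1(V)$.
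\end{proof}

Next we smooth the function $Q$. The $1$-Lipschitz functions that vanish at a fixed point of $V$ form a polytope. Let $\FF$ be its finite set of vertices. Since $\Var_\mu f$ is convex in $f$, we have $Q(\mu)=\max_{f\in\FF}\Var_\mu f$. For $\e>0$, let
$$Q_\e(\mu)=\e\log\sum_{f\in\FF}\exp(\Var_\mu f/\e),$$
so that $Q\le Q_\e\le Q+\e\log\#\FF$. Given $\mu$, let $(\nu_f)_{f\in\FF}$ be the probability vector proportional to $\exp(\Var_\mu f/\e)$. In a tangent direction $\xi$, the function $\mu\mapsto\Var_\mu f$ has first derivative $\sum_v\xi_v(f(v)-\mu(f))^2$ and second derivative $-2(\sum_v\xi_vf(v))^2$. The function $x\mapsto\e\log\sum_fe^{x_f/\e}$ is convex, and its gradient at $x_f=\Var_\mu f$ is $\nu$. Hence
\begin{align}
dQ_\e(\xi)&=\sum_{f\in\FF}\nu_f\sum_{v}\xi_v\,(f(v)-\mu(f))^2,\label{dQ}\\
d^2Q_\e(\xi,\xi)&\ge-2\sum_{f\in\FF}\nu_f\Big(\sum_v\xi_v\,(f(v)-\mu(f))\Big)^2.\label{ddQ}
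\end{align}

We end this section with the topological lemma. It concerns a family of sublevel sets that eventually becomes empty. Only those critical points at which the sublevel sets are shrinking need to have small index.

\begin{lemma}\label{morse}
Let $U$ be an open subset of a finite-dimensional affine space, let $T>0$, and let $F\colon[-1,T]\times U\to\R$ be smooth. Let $Z=\{F\le0\}$, and assume the following.
\begin{enumerate}
\item[\textup{(i)}] The set $Z$ is compact and does not meet $\{T\}\times U$.
\item[\textup{(ii)}] At each $(t,x)\in Z$ with $d_xF=0$ and $\partial_tF>0$, the Hessian $d_x^2F$ is positive definite on a subspace of codimension less than $n$.
\end{enumerate}
Then there is a set $W$ with
$$\{0\}\times\{x:F(0,x)\le-1\}\subset W\subset Z$$
that is homotopy equivalent to a CW complex of dimension less than $n$.
\end{lemma}

\begin{proof}
By Sard's theorem, $F$ has a regular value $a\in(-1,0)$ on $(-1,T)\times U$. For $0<\eta<1/8$, put
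$$h_\eta(t,x)=-t+\eta\exp\big((F(t,x)-a)/\eta\big),\qquad L_\eta=\{h_\eta\le1/2\}.$$
On $L_\eta$ we have $t\ge-1/2$ and
\begin{equation}\label{upperF}
F\le a+\eta\log\big((T+1)/\eta\big).
\end{equation}
For small $\eta$ the right-hand side is negative. Then $L_\eta$ is a closed subset of $Z$, and so it is a compact subset of $(-1,T)\times U$.

We claim that, for small $\eta$, the Hessian of $h_\eta$ at each critical point in $L_\eta$ is positive definite on a subspace of codimension less than $n$. At such a point,
\begin{equation}\label{crith}
d_xF=0\qquad\text{and}\qquad e^{(F-a)/\eta}\,\partial_tF=1,
\end{equation}
and the Hessian of $h_\eta$ is a positive multiple of
\begin{equation}\label{hessh}
d^2F+\eta^{-1}(\partial_tF)^2\,dt^2 .
\end{equation}
Suppose that the claim fails at critical points $z_k\in L_{\eta_k}$, where $\eta_k\to0$. We may assume that $z_k\to z\in Z$. As $\partial_tF$ is bounded on $Z$, the second equation in \eqref{crith} gives $F(z)\ge a$, and \eqref{upperF} gives $F(z)\le a$. Moreover, $d_xF(z)=0$ and $\partial_tF(z)\ge0$. Since $a$ is a regular value, $\partial_tF(z)>0$.

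Let $H$ be the subspace that (ii) provides at $z$. For a large fixed $\theta$, the form $d^2F+\theta\,dt^2$ is positive definite on $\R\oplus H$ at $z$, and hence at all nearby points. The coefficient of $dt^2$ in \eqref{hessh} tends to infinity along $z_k$. So \eqref{hessh} is positive definite on $\R\oplus H$ at $z_k$ for large $k$. This contradiction proves the claim.

Fix such an $\eta$, and add a small generic affine function to $h_\eta$ to obtain a Morse function $h$ with $|h-h_\eta|<1/8$ on $L_\eta$. If the perturbation is small enough, then the critical points of $h$ in $L_\eta$ are close to critical points of $h_\eta$, and so they have index less than $n$. Choose a regular value $b\in(1/4,3/8)$ of $h$, and let $W=L_\eta\cap\{h\le b\}$. This is a compact sublevel set of $h$ in the open manifold $\{h_\eta<1/2\}$. By Morse theory \cite[\S3]{Mil63}, it is homotopy equivalent to a CW complex of dimension less than $n$. Finally, if $F(0,x)\le-1$, then $h_\eta(0,x)\le\eta<1/8$, and so $(0,x)\in W$.
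\end{proof}

\section{A growth inequality for concentrated measures}\label{proofsec}

This section is devoted to Theorem \ref{measures}. We first build a function $F$ to which Lemma \ref{morse} applies, and then check the two hypotheses of that lemma.

\begin{proof}[\textbf{Proof of Theorem \ref{measures}}]
Write $N=\#V$, $D=\diam V$, and
$$M=\left(\frac{R}{C_0\sqrt n}\right)^n,\qquad \rho=\frac{R}{6\sqrt n},\qquad T=\log\rho .$$
Balls are non-empty, so $M\ge1$ and $R\ge C_0\sqrt n$. In particular, $T>0$ and $\CC_n\subset\PP_R$. Note also that
\begin{equation}\label{logM}
\log M=nT-24n .
\end{equation}
We may assume that $N\ge2$.

\textbf{Step 1: Define the function.} We think of $e^t$ as a length scale, which grows up to $\rho$. For $-1\le t\le T$, let
$$s=e^{t-T}\in(0,1],\qquad
\beta=\frac{n}{s^2\rho^2},\qquad
\gamma=\frac{\sqrt n}{\rho\sqrt s},\qquad
q=\frac{s^3}{9nM}.$$
Thus $\partial_t\beta=-2\beta$, $\partial_t\gamma=-\gamma/2$, and $\partial_tq=3q$. Our substitute for the negative entropy is
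$$E(t,\mu)=\sum_{v\in V}\int_0^{\mu_v}\log(x+q)\,dx .$$
Since $q\le1$, we have
\begin{equation}\label{Ebounds}
\log q\le E\le\log2 .
\end{equation}
The lower bound does not involve $N$. This is what allows us to work with a hypothesis on balls alone.

Let $\upsilon$ be the uniform measure on $V$. By uniform continuity, there is $\delta\in(0,1)$ such that
\begin{equation}\label{push}
Q\big((1-\theta)\mu+\theta\upsilon\big)\le\tfrac32
\quad\text{and}\quad
P\big((1-\theta)\mu+\theta\upsilon\big)\le\tfrac32\sqrt n
\end{equation}
for all $\mu\in\CC_n$ and $0\le\theta\le\delta$. Choose $\e>0$ so small that
\begin{equation}\label{eps}
\e\big(n\log\#\FF+N\log(N/\delta)\big)\le1
\quad\text{and}\quad
\e N\big(3+2e^2nD^2\big)\le e^{-T-1}.
\end{equation}
As $\beta=ne^{-2t}\le e^2n$ and $s\ge e^{-T-1}$, the second condition gives
\begin{equation}\label{eps2}
3\e N+2\beta\e ND^2\le s\qquad\text{for all } t\in[-1,T].
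\end{equation}
Now let $c(t)=6n-nt+14n\sqrt s$, and define $F\colon[-1,T]\times\Delta^\circ\to\R$ by
$$F(t,\mu)=E(t,\mu)+\beta Q_\e(\mu)+\gamma P(\mu)-\e\sum_{v\in V}\log\mu_v-c(t).$$
Let $Z=\{F\le0\}$.

\textbf{Step 2: Locate the set $Z$.} Put $\Lambda(t)=c(t)-\log q$. Using \eqref{logM} and $\log(9n)\le3n$, we find
$$\Lambda=6n+14n\sqrt s+\log(9n)-24n+(n+3)\log(1/s)\le4n\log(1/s)-1 .$$
Since $\sqrt s\,\log(1/s)\le2/e<3/4$, it follows that
\begin{equation}\label{radius}
\frac{\Lambda+1}{\gamma}\le4\sqrt n\,\rho\,\sqrt s\,\log(1/s)\le3\sqrt n\,\rho=\frac R2 .
\end{equation}
By \eqref{Ebounds}, every point of $Z$ satisfies
\begin{equation}\label{onZ}
\beta Q_\e+\gamma P-\e\sum_v\log\mu_v\le\Lambda ,
\end{equation}
and the three terms on the left are non-negative. This has three consequences. The coordinates $\mu_v$ are bounded away from zero on $Z$, so $Z$ is compact. We have $\Lambda(T)\le-1$, so $Z$ contains no point with $t=T$. Finally, by \eqref{radius},
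\begin{equation}\label{ZinP}
Z\subset[-1,T]\times\PP_R .
\end{equation}
In particular, hypothesis (i) of Lemma \ref{morse} holds.

\textbf{Step 3: Bound the index.} Fix $(t,\mu)\in Z$ with $d_\mu F=0$ and $\partial_tF>0$. We first show that $\mu$ essentially lives on one ball.

\begin{claim}\label{support}
The set $S=\{v\in V:d_\mu(v)\le R/2\}$ has at most $M$ points, and $\mu_v\le\e$ for each $v\notin S$.
\end{claim}

\begin{proof}[Proof of claim]
By \eqref{triangle}, the set $S$ has diameter at most $R$, so $\#S\le M$. By \eqref{dQ}, the equation $d_\mu F=0$ says that there is $\lambda\in\R$ with
\begin{equation}\label{EL}
\log(\mu_v+q)+\beta\sum_{f}\nu_f(f(v)-\mu(f))^2+2\gamma d_\mu(v)-\frac{\e}{\mu_v}=\lambda
\end{equation}
for all $v\in V$. Multiply by $\mu_v$ and sum over $v$. Because
$$p\log(p+q)-\int_0^p\log(x+q)\,dx=\int_0^p\frac{x}{x+q}\,dx\le p,$$
we obtain $\lambda\le E+1+\beta Q+2\gamma P$. On $Z$ we have $E+\beta Q+\gamma P\le c$, and also $\gamma P\le\Lambda$ by \eqref{onZ}. Therefore
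$$\lambda\le c+\Lambda+1=\log q+2\Lambda+1 .$$
Substituting this into \eqref{EL} gives $\e/\mu_v\ge2\gamma d_\mu(v)-2\Lambda-1$. If $v\notin S$, then the right-hand side is at least $1$ by \eqref{radius}.
\end{proof}

The first and fourth terms of $F$ together have Hessian $\sum_v\xi_v^2/w_v$ in the variable $\mu$, where
$$w_v=\left(\frac1{\mu_v+q}+\frac{\e}{\mu_v^2}\right)^{-1}.$$
We have $w_v\le\mu_v+q$ for all $v$. For $v\notin S$, Claim \ref{support} gives $w_v\le\mu_v^2/\e\le\e$. Hence
\begin{equation}\label{wsum}
\sum_vw_v\le1+qM+\e N\le2 .
\end{equation}
Similarly, by \eqref{triangle}, every $1$-Lipschitz function $f$ satisfies
\begin{equation}\label{wvar}
\sum_vw_v(f(v)-\mu(f))^2\le Q^+,
\quad\text{where}\quad
Q^+=Q(\mu)+\tfrac14qMR^2+\e ND^2 .
\end{equation}
The assumption $\partial_tF>0$ gives an upper bound for this quantity.

\begin{claim}\label{variance}
We have $2\beta Q^+\le n-3n\sqrt s$.
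\end{claim}

\begin{proof}[Proof of claim]
We compute
$$\partial_tE=3q\sum_v\log(1+\mu_v/q).$$
Use $\log(1+x)\le\sqrt x$ and the Cauchy--Schwarz inequality for $v\in S$, and use $\log(1+x)\le x$ for $v\notin S$. This gives
$$\partial_tE\le3\sqrt{qM}+3\e N\le s+3\e N .$$
Since
$$0<\partial_tF=\partial_tE-2\beta Q_\e-\tfrac12\gamma P+n-7n\sqrt s ,$$
it follows that $2\beta Q\le n-7n\sqrt s+s+3\e N$. The parameter $q$ was chosen so that $\beta qMR^2/4=ns$. Together with \eqref{eps2}, this yields
$$2\beta Q^+\le n-7n\sqrt s+2s+2ns\le n-3n\sqrt s . \qedhere$$
\end{proof}

We can now verify hypothesis (ii) of Lemma \ref{morse}. If it fails at $(t,\mu)$, then $d_\mu^2F$ is non-positive on some $n$-dimensional space of tangent vectors. Let $\xi^1,\dots,\xi^n$ be a basis of this space that is orthonormal for the inner product $\sum_v\xi_v\xi'_v/w_v$. For each $1$-Lipschitz function $f$, Bessel's inequality and \eqref{wvar} give
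\begin{equation}\label{bessel}
\sum_{i=1}^n\Big(\sum_v\xi^i_vf(v)\Big)^2
=\sum_{i=1}^n\Big(\sum_v\xi^i_v\,(f(v)-\mu(f))\Big)^2\le Q^+ .
\end{equation}
By \eqref{ddQ}, we deduce that
\begin{equation}\label{traceQ}
\sum_{i=1}^nd^2Q_\e(\xi^i,\xi^i)\ge-2Q^+ .
\end{equation}

To treat $P$, let $a^i_v=\sum_u\xi^i_u\,d(u,v)$, so that $d^2P(\xi^i,\xi^i)=2\sum_v\xi^i_va^i_v$. Applying \eqref{bessel} to the distance function $d(\cdot,v)$ shows that $\sum_i(a^i_v)^2\le Q^+$ for each $v$. By the Cauchy--Schwarz inequality and \eqref{wsum},
\begin{equation}\label{traceP}
\Big|\sum_{i=1}^nd^2P(\xi^i,\xi^i)\Big|
\le2\Big(\sum_{i,v}\frac{(\xi^i_v)^2}{w_v}\Big)^{1/2}\Big(\sum_{i,v}w_v(a^i_v)^2\Big)^{1/2}
\le2\sqrt{2nQ^+}.
\end{equation}
Claim \ref{variance} implies that $Q^+\le n/(2\beta)$, and so
$$2\gamma\sqrt{2nQ^+}\le\frac{2\gamma n}{\sqrt\beta}=2n\sqrt s .$$
Combining this with \eqref{traceQ}, \eqref{traceP}, and Claim \ref{variance}, we arrive at
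$$0\ge\sum_{i=1}^nd_\mu^2F(\xi^i,\xi^i)\ge n-2\beta Q^+-2n\sqrt s\ge n\sqrt s>0 .$$
This contradiction shows that (ii) holds.

\textbf{Step 4: Factor the inclusion.} Let $W\subset Z$ be the set given by Lemma \ref{morse}. For $\mu\in\CC_n$, put $\mu'=(1-\delta)\mu+\delta\upsilon$. At $t=0$ we have $\beta=n$, $\gamma=\sqrt{n/\rho}\le\sqrt n$, and $c(0)\ge6n$. So \eqref{Ebounds}, \eqref{push}, and the first condition in \eqref{eps} give
$$F(0,\mu')\le1+\tfrac32n+\tfrac32n+1-6n\le-1 .$$
Thus $\mu\mapsto(0,\mu')$ maps $\CC_n$ into $W$. By \eqref{ZinP}, the projection $(t,\mu)\mapsto\mu$ maps $W$ into $\PP_R$. The composition $\mu\mapsto\mu'$ is therefore $n$-compressible as a map from $\CC_n$ to $\PP_R$. By \eqref{push}, the straight-line homotopy from $\mu$ to $\mu'$ stays in $\PP_R$. Hence the inclusion is $n$-compressible as well.
\end{proof}

\section{Systoles and odd cycles}\label{apps}

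The hypothesis of Theorem \ref{measures} forces $R\ge C_0\sqrt n\ge2$. We may therefore compose the inclusions $\Rips_1(V)\subset\CC_n\subset\PP_R$ with the map of Lemma \ref{cut}, and we obtain the following.

\begin{corollary}\label{rips}
If every ball of radius $R$ in $V$ contains at most $(R/C_0\sqrt n)^n$ points, then the inclusion $\Rips_1(V)\to\Rips_{2R}(V)$ is $n$-compressible. In particular, it is zero on $n$-dimensional homology with any coefficients.
\end{corollary}

To prove Theorem \ref{main}, it remains to observe that the classifying map of a complex extends over its Rips complex at scales below one third of the systole.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
We take $C=7C_0$. Let $V$ be the vertex set of $K$ with its path metric, so that $K\subset\Rips_1(V)$. Suppose that every ball of radius $r$ contains at most $(r/C\sqrt n)^n$ vertices, and put $R=r/7$. Then Corollary \ref{rips} applies, and so the inclusion of $K$ into $Y=\Rips_{2R}(V)$ is $n$-compressible.

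Let $f\colon K\to B\Gamma$ be a map that induces $\varphi$. Send each edge of $Y$ to a shortest edge path in $K$ with the same endpoints, and compose with $f$. This defines a map from the $1$-skeleton of $Y$ to $B\Gamma$. The boundary of a triangle of $Y$ is sent to a closed edge path of length at most $6R<\ell$, on which $\varphi$ is trivial. So the map extends over the $2$-skeleton. As $B\Gamma$ is aspherical, it extends further to a map $g\colon Y\to B\Gamma$.

The maps $g|_K$ and $f$ agree on the $1$-skeleton of $K$, so they are homotopic, again by asphericity. Thus $f$ is $n$-compressible, which contradicts the assumption that $(K,\varphi)$ is $n$-essential.
\end{proof}

We now turn to graphs. For a finite simple graph $G$, let $\BB(G)$ be the space of pairs $(\mu,\nu)$ of probability measures on its vertices such that every vertex of $\supp\mu$ is adjacent to every vertex of $\supp\nu$. This is a realization of the complex $\mathrm{Hom}(K_2,G)$, one of the standard forms of the box complex. Exchanging $\mu$ and $\nu$ is a free involution. The index $\ind\BB(G)$ is the least $k$ for which there is an equivariant map from $\BB(G)$ to $\Sp^k$ with the antipodal action. Lov\'asz's bound states that $\chi(G)\ge\ind\BB(G)+2$; see \cite[Chapter 5]{Mat03}.

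\begin{proof}[\textbf{Proof of Corollary \ref{odd}}]
We take $C=13C_0$. By Lov\'asz's bound, $G$ is not bipartite. Let $g$ be the length of its shortest odd cycle, and suppose that $g\ge C\sqrt n\,N^{1/n}$. Let $d_G$ be the path metric of $G$, and let $V$ be the vertex set with the metric $d_G/2$. With $R=g/13$ we have $N\le(R/C_0\sqrt n)^n$. By Corollary \ref{rips}, the inclusion of $\Rips_1(V)$ into $Y=\Rips_{2R}(V)$ is $n$-compressible.

If $u,v,w$ lie in a simplex of $Y$, then $d_G(u,v)+d_G(v,w)+d_G(w,u)\le12R<g$. This sum is the length of a closed walk, so it is even. Consequently, for each $\mu\in Y$ there are exactly two functions $\sigma\colon\supp\mu\to\{\pm1\}$ with
$$\sigma(u)\sigma(v)=(-1)^{d_G(u,v)}\qquad\text{for all } u,v\in\supp\mu .$$
The signed measures $\sigma\mu$ form a double cover $\tilde Y$ of $Y$, whose deck transformation is multiplication by $-1$.

Let $(\mu,\nu)\in\BB(G)$. Since $G$ has no triangles, distinct vertices of $\supp\mu$ are at $d_G$-distance $2$, and the same holds for $\supp\nu$. It follows that $(\mu+\nu)/2\in\Rips_1(V)$ and $(\mu-\nu)/2\in\tilde Y$. We have thus defined an equivariant map $\BB(G)\to\tilde Y$ that covers an $n$-compressible map from $\BB(G)/\Z_2$ to $Y$.

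Homotopic maps induce isomorphic double covers. So $\BB(G)$ maps equivariantly to a double cover of a CW complex of dimension less than $n$. Such a cover maps equivariantly to $\Sp^{n-1}$, because $\Sp^{n-1}$ is $(n-2)$-connected. Hence $\ind\BB(G)<n$, a contradiction.
\end{proof}

\section{Optimality for concentrated measures}\label{opt}

We conclude by showing that the factor $\sqrt n$ in Theorem \ref{measures} cannot be improved. The example is a discrete torus with a rescaled $\ell_1$ metric.

\begin{prop}\label{sharp}
For every $n\ge1$ and $R\ge2\sqrt n$, there is a finite metric space $V$ in which every ball of radius $R$ has at most $(4eR/\sqrt n)^n$ points, and for which the inclusion $\CC_n\to\PP_R$ is not $n$-compressible.
\end{prop}

\begin{proof}
Fix an integer $L>\pi\sqrt n\,R$, and let $V=(\Z/L\Z)^n$ with the metric
$$d(u,v)=\frac1{\sqrt n}\sum_{j=1}^n|u_j-v_j|,$$
where $|\cdot|$ denotes distance to $0$ in the cycle $\Z/L\Z$. Let $k=\lfloor R\sqrt n\rfloor$, so that $k\ge n$. The number of points in a ball of radius $R$ is at most
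$$2^n\binom{n+k}{n}\le\left(\frac{2e(n+k)}{n}\right)^n\le\left(\frac{4eR}{\sqrt n}\right)^n .$$

For $z\in(\R/L\Z)^n$, let $\mu^z$ be the law of the random point obtained by rounding each coordinate $z_j$, independently and without bias, to one of the two neighbouring integers. This measure depends continuously on $z$. Changing one rounding changes a $1$-Lipschitz function by at most $1/\sqrt n$. The Efron--Stein inequality \cite{ES81} therefore gives $Q(\mu^z)\le1/4$. Two independent roundings of a coordinate differ with probability at most $1/2$, so $P(\mu^z)\le\sqrt n/2$. Thus $\mu^z\in\CC_n$.

For $\mu\in\PP_R$, let $\psi_j(\mu)=\sum_v\mu_ve^{2\pi iv_j/L}$. Then
$$|\psi_j(\mu)|^2=\sum_{u,v}\mu_u\mu_v\cos\frac{2\pi(u_j-v_j)}{L}\ge1-\frac{2\pi\sqrt n}{L}P(\mu)>0 ,$$
so $\psi=(\psi_j/|\psi_j|)_{j=1}^n$ is a continuous map from $\PP_R$ to $(\Sp^1)^n$. The number $\psi_j(\mu^z)$ depends only on $z_j$, and it runs once around a regular $L$-gon as $z_j$ runs around $\R/L\Z$. Hence $z\mapsto\psi(\mu^z)$ is a homeomorphism of $n$-tori. It is non-zero on $n$-dimensional homology and factors through the inclusion $\CC_n\to\PP_R$. That inclusion is therefore not $n$-compressible.
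\end{proof}

The supports of the measures $\mu^z$ have diameter up to $\sqrt n$, so this example does not lie in $\Rips_1(V)$ when $n\ge2$. It shows that any further improvement in the order of the constant in Theorem \ref{main} must use more about simplices than the two inequalities that define $\CC_n$.

\end{document}
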